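# An Euler–Poincaré proof of the local twisted Gan–Gross–Prasad conjecture for $U(V_K)/U(V)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of N. H. Le: the local twisted Gan–Gross–Prasad conjecture for $U(V_K)/U(V)$ holds for tempered parameters over $p$-adic fields with $p$ odd. We replace the two local trace formulas of the original proof by one Euler–Poincaré formula on the building of the subgroup.

## 1. Introduction

Gan, Gross and Prasad [GGP12] predicted that certain branching laws for classical groups are governed by root numbers. For tempered representations of $p$-adic groups, Waldspurger [Wal10a, Wal12] settled the orthogonal case using local trace formulas and endoscopy. Beuzart-Plessis [BP15, BP20] treated unitary Bessel models, and Gan and Ichino [GI16] deduced the Fourier–Jacobi case.

A twisted Fourier–Jacobi problem was posed in [GGP23]. Let $E\ne K$ be quadratic extensions of a $p$-adic field $F$, let $L=EK$, and let $e\in E^\times$ have trace zero. Fix a nontrivial character $\psi$ of $F$ and a character $\mu$ of $E^\times$ extending $\omega_{E/F}$. Put $\psi_E=\psi\circ\mathrm{Tr}_{E/F}$ and $\psi_{E,e}=\psi_E(e\,\cdot)$.

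The two skew-Hermitian spaces $V$ of dimension $n$ over $E$ give the same quasi-split group $G=U(V_K)$. With $\omega_{V,\psi,\mu}$ the Weil representation, set
$$m_V(\pi)=\dim\mathrm{Hom}_{U(V)}(\pi,\omega_{V,\psi,\mu}).$$
Write $\mathrm{As}=\mathrm{As}_{L/E}$ for the Asai lift.

**Conjecture 1.1** ([GGP23]). *Let $M$ be a generic $L$-parameter of $G$, with packet $\Pi_M$.*

*(i) $\sum_V\sum_{\pi\in\Pi_M}m_V(\pi)=1$.*

*(ii) The contributing space $V_0$ satisfies*
$$\mu(\det V_0)=\epsilon(\tfrac12,\mathrm{As}(M)\otimes\mu^{-1},\psi_E)\cdot\det(\mathrm{As}(M))(e)\cdot\omega_{K/F}(e^2)^{n(n-1)/2}.$$

*(iii) The contributing representation corresponds to the character of $A_M=\prod_i\mathbb Z/2\mathbb Z\cdot a_i$ given by*
$$\chi(a_i)=\epsilon\big(\tfrac12,[\mathrm{As}(M_i)+\mathrm{As}(M)+\mathrm{As}(M/M_i)]\otimes\mu^{-1},\psi_{E,e}\big).$$

Chen and Gan [CG22] proved this for sums of conjugate self-dual characters of sign $(-1)^{n-1}$. For odd $p$, Le proved the tempered case of the analogue with $K=E$ in [Le25a], and the following theorem in [Le25b].

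### 1.1. Main results

**Theorem 1.2.** *If $p$ is odd, then (i), (ii) and (iii) hold for every tempered $M$.*

Le's proof uses the spectral and geometric expansions of two local trace formulas, a further spectral expansion on the Lie algebra, Mackey theory, and the case $K=E$. We use none of these. Apart from standard facts on characters, buildings and Weil representations, our inputs are the local Langlands correspondence, the theory of Asai zeta integrals, and the examples of Chen and Gan. The examples serve to fix constants.

### 1.2. Geometric formula for the signed multiplicity

We exhaust $\pi\otimes\bar\omega$ by submodules attached to coefficient systems on the building of $U(V)$. Because the matrix coefficients are integrable, an explicit homotopy shows that $m_V(\pi)$ is a limit of Euler characteristics. A stationary phase argument then shows that these Euler characteristics behave homogeneously near every semisimple element. This already gives (i). It also leads to the next formula, in which $I(\theta;s)$ is the elliptic integral (2.1).

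**Theorem 1.3.** *There is a constant $c_n\neq0$ such that, for every tempered $\pi$, the function $I(\Theta_\pi;s)$ continues holomorphically to $s=0$ and*
$$\sum_V\mu(\det V)\,m_V(\pi)=c_n\,I(\Theta_\pi;0).$$

The same argument, run at the same time for twisted $\mathrm{GL}_n$, expresses the Asai root number by this integral. Parts (ii) and (iii) follow by comparison.

### 1.3. Earlier work

The plan of comparing a multiplicity formula with a twisted one is Waldspurger's, and the use of homogeneity to remove singular terms follows [BP18, BP20]. Three ideas come from [Le25b]: the shape of the integral (2.1), the cancellation of transfer factors in Lemma 7.1, and the use of [CG22] to fix constants. No result of [Le25a, Le25b] is assumed.

Prasad [Pra18] proposed that Waldspurger's integral computes an Euler–Poincaré characteristic. For the usual models this was deduced from the trace formula and an Ext-vanishing theorem in [Che23]. Our complexes adapt those of Schneider–Stuhler [SS97] and Meyer–Solleveld [MS10], and our test functions adapt Kottwitz's [Kot88]. Related cancellations of idempotents on refined cells appear in [BKV16], and controlled contractions of buildings appear in [OS13].

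### 1.4. Organization of the paper

Sections 2–4 contain preliminaries. Section 5 proves the Euler–Poincaré formula. Section 6 carries out the descent and proves (i). Section 7 proves Theorem 1.3 and its twisted form, and Section 8 proves (ii) and (iii).

## 2. Preliminaries

### 2.1. Groups and notation

From now on $p$ is odd. Let $\varpi$ be a uniformizer of $F$, and let $|\cdot|$ be the absolute value on $\bar F$ with $|\varpi|=q^{-1}$. Put $|\cdot|_E=|\cdot|^2$ and $t=\varpi^2$. A bar denotes conjugation for $L/K$ or $E/F$, and $g^*={}^{\mathrm t}\bar g$. Constants may depend on $E,K,\psi,\mu$.

We treat two cases together.

* **Case (U).** Here $\tilde G=G=U(V_K)$ and $\tilde H=H=U(V)$. Unless $V$ is specified, sums and integrals over $\tilde H$ include a sum over both spaces $V$.
* **Case (T).** Here $V=E^n$, $G=\mathrm{GL}_n(L)$ and $H=\mathrm{GL}_n(E)$. The twisted spaces $\tilde G,\tilde H$ are the same sets of matrices, with the action $g\cdot S\cdot g'=gS(g'^*)^{-1}$. We view $S$ as the sesquilinear form $u^*S^{-1}v$.

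For $\gamma\in\tilde H$, put $h(\gamma)=\gamma$ in case (U) and $h(\gamma)=-\gamma(\gamma^*)^{-1}$ in case (T). Let $P_\gamma\in E[\lambda]$ be the characteristic polynomial of $h(\gamma)$. Let $\mathcal P$ be the compact set of those $P_\gamma$ whose roots all have absolute value one.

### 2.2. Conjugacy classes

An element $\gamma$ is regular semisimple when $P=P_\gamma$ is separable. Then $E[\lambda]/P=\prod_iE_i$, where $E_i=F_i\otimes_F E$ for fields $F_i$. The centralizer of $\gamma$ is $T_\gamma=\prod_i\ker N_{E_i/F_i}$.

The classes with polynomial $P$ form a torsor under $\prod_iF_i^\times/NE_i^\times$. In case (U), the class indexed by $(c_i)$ is multiplication by $\lambda$ on $\prod E_i$, with the form $\sum_i\mathrm{Tr}_{E_i/E}(ec_iu_i\bar v_i)$. Multiplying one $c_i$ by a non-norm changes the isomorphism class of $V$.

We call $P$ *elliptic* if it is separable and all $E_i$ are fields. Give the set $\mathcal P_{\rm ell}$ of these the measure that is locally the Haar probability measure on $T_\gamma$. In both cases the Weyl discriminant of $\tilde H$ is the same function $D(P)$, and that of $\tilde G$ is $D(P)^2$. We write
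$$O_\gamma(\varphi)=\int_{T_\gamma\backslash H}\varphi(g^{-1}\gamma g)\,dg .$$

### 2.3. Semisimple descent

Fix $P_0=P'\cdot(\lambda-1)^k\in\mathcal P$ with $P'(1)\neq0$. A semisimple class $x$ over $P_0$ amounts to an orthogonal sum $V=V'\oplus V''$. Here $V'$ carries a semisimple class $x'$ over $P'$, and $V''=\ker(h(x)-1)$ is a skew-Hermitian space of dimension $k$. We have
$$\mathfrak h_x=\mathfrak h'\oplus\mathfrak u(V'')=\mathfrak z\oplus\mathfrak h_0,\qquad \mathfrak h_0=[\mathfrak h',\mathfrak h']\oplus\mathfrak u(V''),$$
where $\mathfrak z$ is the centre of $\mathfrak h'$. Accordingly we write $X=X'+X''=z+X_0$. If the distinct roots $\zeta$ of $P'$ have multiplicities $m_\zeta$, then
$$N(P_0):=\dim\mathfrak h_0=k^2+\sum_\zeta(m_\zeta^2-1).$$

Let $U_j\subset\mathfrak h_0$ be the set of elements whose eigenvalues have absolute value at most $|t|^j$. Let $\mathfrak v$ be the product of a small lattice in $\mathfrak z$ with $U_j$, for large $j$. Harish-Chandra descent identifies the preimage in $\tilde H$ of a compact open neighbourhood of $P_0$ with
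$$\bigsqcup_xH\times^{H_x}\mathfrak v,\qquad (g,X)\mapsto g\,x\exp(X)\,g^{-1}.$$
The polynomial $P$ of $x\exp X$ determines $z$ and the eigenvalues of $X_0$. We have $N(P)<N(P_0)$ unless $X_0$ is nilpotent.

A test function $\varphi$ on the part indexed by $x$ descends to a test function $\varphi_x$ on $\mathfrak v$ with the same orbital integrals. For an invariant generalized function $w$, we have $\int\varphi w=C\int\varphi_x(X)w(x\exp X)\,dX$, where $C$ depends only on $P_0$. By the density theorem [HC99], the last integral vanishes if all regular semisimple orbital integrals of $\varphi_x$ do.

### 2.4. Quasi-characters

Let $\psi_0$ be a character of $F$ trivial on $\varpi\mathcal O_F$ but not on $\mathcal O_F$. Put $\psi_0(X,Y)=\psi_0(\mathrm{Tr}_{L/F}\mathrm{tr}\,XY)$. A *quasi-character* is a class function $\theta$ on $\tilde G$ which, near each semisimple $x$, has an expansion
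$$\theta(x\exp X)=\sum_{\mathcal O}c_{\theta,\mathcal O}(x)\int_{\mathcal O}\psi_0(X,Y)\,dY$$
over the nilpotent orbits of $\mathfrak g_x$. Characters and twisted characters of irreducible representations are quasi-characters [HC99, Clo87].

The function $D(P_\gamma)\theta(\gamma)$ is bounded on the elliptic elements of $\tilde H$. So for $\alpha\in C^\infty(\mathcal P)$ and $\mathrm{Re}\,s\geq\frac12$ we may define
$$I(\theta,\alpha;s)=\int_{\mathcal P_{\rm ell}}\alpha(P)\,\mu(P(1))^{-1}|P(1)|_E^{s-1/2}\,D(P)\sum_{\gamma\mapsto P}\theta(\gamma)\,dP. \tag{2.1}$$
The sum runs over the $H$-classes with polynomial $P$. We omit $\alpha$ when it is $1$.

## 3. The local Langlands correspondence for unitary groups

We use the correspondence of [Mok15], with the Whittaker normalization of [GGP23, CG22].

Since $\omega_{L/K}$ is trivial on $F^\times$, there is a unitary character $\xi$ of $L^\times$ with $\xi|_{K^\times}=\omega_{L/K}$ and $\xi|_{E^\times}=1$. Twisting a parameter by $\xi$ does not change its Asai lift.

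Let $M=M^+\oplus M^-$ be tempered, with $M^\pm$ conjugate self-dual of sign $(-1)^{n-1}$ and dimension $n^\pm$. Let $a\in A_M$ be the class of $(1,-1)$. Then $N^\pm=M^\pm\otimes\xi^{-n^\mp}$ is a parameter in rank $n^\pm$. Put
$$\Theta_{M,a}=\sum_{\pi\in\Pi_M}\chi_\pi(a)\Theta_\pi,\qquad\Theta_M=\Theta_{M,1}.$$
We use the following facts.

**(Stab)** $\Theta_M(g)$ depends only on the characteristic polynomial of $g$. The character of a unitary principal series is some $\Theta_M$.

**(Gen)** The algebra $\mathfrak u(V_K)$ has one regular nilpotent orbit if $n$ is odd and two if $n$ is even. The corresponding coefficients of $\Theta_{M,a}$ at the identity are $1$ in the first case and $(1,(-1)^{n^-})$ in the second. This combines [MW87] with the description of the generic members of a packet [Mok15, Kal13, Ato17].

**(ET)** $\Theta_{M,a}$ is the endoscopic transfer of $\Theta_{N^+}\otimes\Theta_{N^-}$. To spell this out, multiply each character by the square root of its Weyl discriminant. The value of the first at $g$ is then
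$$\sum\Delta(P^+,P^-,g)\,\Theta_{N^+}(P^+)\,\Theta_{N^-}(P^-),$$
summed over the factorizations $P_g=P^+P^-$ over $L$ into conjugate self-reciprocal polynomials of degrees $n^\pm$.

Parametrize $g$ by $(K_i,L_i,c_i)$ as in §2.2, with $L/K$ in place of $E/F$. For $P_g(-1)\ne0$, the formulas of [Wal10b, BP15] have the form
$$\Delta=\kappa\cdot\xi(u)\cdot\prod_{i\text{ belonging to }P^-}\omega_{L_i/K_i}\big(c_iR(\lambda)\big).$$
Here $\kappa\ne0$ depends only on $(n^+,n^-)$, and $u$ is a Laurent monomial in $P^\pm(0)$ and $P^\pm(-1)$. The Laurent polynomial $R$ depends only on $P_g$, and has coefficients in $E$ if $P_g$ does.

**(TET)** Let $\Pi$ be the representation of $\mathrm{GL}_n(L)$ with parameter $M$. Realize it in its Whittaker model for $\psi(\mathrm{Tr}_{L/F}(\delta\,\cdot))$, where $\delta\in K^\times$ has trace zero. Let $J$ be antidiagonal with alternating entries $\pm1$. Extend $\Pi$ to the twisted space by
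$$(\tilde\Pi(J)W)(g)=W(J(g^*)^{-1}J^{-1}).$$
Then $\Theta_{\tilde\Pi}(\gamma)=\kappa'\,\Theta_M(P_\gamma)$ for regular $\gamma$, where $\kappa'\ne0$ depends only on $n$ and $\det M$.

We also use the theorem of Chen and Gan [CG22].

**(CG)** Conjecture 1.1 holds if $M$ is a sum of conjugate self-dual characters of sign $(-1)^{n-1}$.

## 4. Weil representations

In case (U), let $\bar\omega$ be the complex conjugate of $\omega=\omega_{V,\psi,\mu}$. Let $w$ be $\mu(\det V)$ times the distribution character of $\bar\omega$. As $\omega$ is admissible, $m_V(\pi)=\dim(\pi\otimes\bar\omega)_H$.

In case (T), let $\bar\omega$ act on Schwartz functions of row vectors by
$$\bar\omega(g)\phi(v)=\mu(\det g)^{-1}|\det g|_E^{1/2}\phi(vg),$$
$$\bar\omega(S)\phi(v)=\mu(\det S)^{-1}|\det S|_E^{1/2}\int\phi(u)\psi_E(vSu^*)\,du .$$
Let $w$ be the generalized function
$$w(S)=\mu(\det S)^{-1}|\det S|_E^{1/2}\int\psi\big(v(S+S^*)v^*\big)\,dv. \tag{4.1}$$

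Such Gauss integrals are weak limits of integrals over growing lattices. At a nondegenerate Hermitian matrix $Q$, the Gauss integral is a constant times $\omega_{E/F}(\det Q)|\det Q|^{-1}$. For $X\in\mathfrak u(V)$ put
$$\mathcal G_V(X)=\int_V\psi(\langle Xv,v\rangle)\,dv,$$
using the self-dual measure. Then $\mathcal G_V(tX)=|t|^{-\dim_E V}\mathcal G_V(X)$.

**Lemma 4.1.** *In both cases the following hold.*

*(a) Where $P_\gamma(1)\ne0$, we have $w(\gamma)=c\,\mu(P_\gamma(1))^{-1}|P_\gamma(1)|_E^{-1/2}$. The constant $c\neq0$ depends only on $n$ and the case.*

*(b) In the setting of §2.3, $w(x\exp X)=C\,\mu(\det V'')^{-1}\mathcal G_{V''}(\kappa X'')$ on $\mathfrak v$. The constants $C\neq0$ and $\kappa\in F^\times$ depend only on $P_0$ and the case.*

*Proof.* Consider case (U), and let $\rho$ be the Heisenberg representation. For $\det(1-h)\ne0$, the Weyl transform formula (see [Tho13], and compare [Mur01]) reads
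$$\omega(h)=\beta(h)\int_V\psi(Q_h(v))\rho(v)\,dv,\qquad Q_h(v)=\kappa_0\Big\langle\frac{1+h}{1-h}v,v\Big\rangle .$$
Here $\kappa_0\in F^\times$ is a normalizing constant, and
$$\beta(h)=c'\,\mu\big(\det V\cdot\det(1-h)\big)\,|\det(1-h)|_E^{-1/2}$$
with $c'$ independent of $V$.

The phase of $\beta$ is read off from the definition of the splitting by doubling [Kud94, HKS96]. The element $(h,1)\in U(V\oplus V^-)$ lies in the open Bruhat cell for the diagonal Lagrangian. There Kudla's splitting is a constant times $\mu$ of the determinant of the form $\langle hu,v\rangle-\langle u,v\rangle$.

For $\eta\in E^1\smallsetminus\{1\}$, write $\omega(h)=\omega(\eta^{-1})\omega(\eta h)$. Since $\mathrm{tr}\int\Phi(v)\rho(v)dv=\Phi(0)$, the character of $\omega$ on the set $\det(1-\eta h)\neq0$ is
$$\beta(\eta^{-1})\beta(\eta h)\int_V\psi\Big(2\kappa_0\Big\langle\frac{\eta(h-1)}{(1-\eta)(1-\eta h)}v,v\Big\rangle\Big)dv. \tag{4.2}$$
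Evaluating the nondegenerate Gauss integrals in (4.1) and (4.2) gives (a). For (4.1), use $S+S^*=(1-h(S)^{-1})S$.

For (b), choose $\eta$ with $P_0(\eta^{-1})\neq0$. At $x\exp X$, the Hermitian form in (4.1) or (4.2) is the sum of a nondegenerate form on $V'$ and a form $\kappa\langle X''f(X'')v,v\rangle$ on $V''$. Here $f$ is a power series with $f(0)=1$ and self-adjoint values. The first summand contributes a constant. The substitution $v\mapsto f(X'')^{-1/2}v$ removes $f$. Thus $w(x\exp X)$ is a multiple of $\mathcal G_{V''}(\kappa X'')$, and comparison with (a) determines the multiple. ∎

## 5. An Euler–Poincaré formula

### 5.1. Cells and projectors

Let $\mathcal B$ be the extended building of $H$. It is the space of ultrametric norms on $V$ in case (T), and the space of self-dual norms in case (U) [BT87]. It is a CAT(0) space on which $\tilde H$ acts by isometries. A sesquilinear form acts by passing to the dual norm.

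An apartment is given by a basis $(v_i)$, a Witt basis in case (U), and has coordinates $b_i=\log_q\|v_i\|_b$. Cut it by the hyperplanes $b_i\in\frac14\mathbb Z$ and $b_i-b_j\in\frac14\mathbb Z$. This refines the Bruhat–Tits facets and gives an $\tilde H$-invariant decomposition of $\mathcal B$ into bounded, relatively open cells. Write $A\le C$ if $A\subset\bar C$.

For cells $A$ and $C$, let $AC$ be the cell first entered on moving from a point of $A$ towards a point of $C$. This is Tits's projection. Working in one apartment, we see that $A\leq AC$, and that $C\le C'$ implies
$$CC'=C',\qquad AC\le AC',\qquad (AC)C'=AC'.$$

**Lemma 5.1.** *For cells $C,C'$, the sum $\sum_{A:\,AC=C'}(-1)^{\dim A}$ is $1$ if $C'=C$ and $0$ otherwise.*

*Proof.* The sum is the compactly supported Euler characteristic $\chi_c$ of the union of these faces $A$ of $C'$. If $C'=C$, the union is $\bar C$. Otherwise, work in an apartment containing both cells and project from a point of $C$. The union is either empty or fibred in half-open segments, so $\chi_c=0$. ∎

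Extend a norm $b$ to $V_K$, and let $|\cdot|_b$ be the operator norm. For $b\in C$ and an integer $r\ge1$, put
$$\mathfrak g_{C,r}=\{X\in\mathfrak g:|X|_b<q^{-r}\},\qquad G_{C,r}=\{g\in G:|g-1|_b<q^{-r}\}.$$
These depend only on $C$. They correspond under the Cayley map $\mathbf c(X)=(1+X)(1-X)^{-1}$. Since $L/F$ is tame, the annihilator of $\mathfrak g_{C,r}$ under $\psi_0$ is $\{Y:|Y|_b\le q^r\}$.

The Heisenberg group acting on $\bar\omega$ is built on $\mathbb W=V$ in case (U) and on $\mathbb W=V\oplus V^\vee$ in case (T). The norm $b$ induces a norm on $\mathbb W$, compatibly with the action of $\tilde H$. For large $r'$, the lattice $\mathbb W_{C,r'}=\{v:\|v\|_b<q^{-r'}\}$ acts on $\bar\omega$ as an abelian group.

Let $\pi$ be an irreducible tempered representation of $G$, extended to $\tilde G$ in case (T). Put $\mathcal V=\pi\otimes\bar\omega$. Let $e_C$ be the orthogonal projector onto the vectors fixed by $G_{C,r}\times\mathbb W_{C,r'}$. These projectors have finite rank and are $\tilde H$-equivariant.

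**Lemma 5.2.** *We have $e_Ae_C=e_{AC}e_C$, and $\sum_A\|e_Av\|<\infty$ for every $v\in\mathcal V$.*

*Proof.* The log-norm of an elementary matrix is affine on an apartment. Hence
$$\mathfrak g_{A,r}\subset\mathfrak g_{AC,r}\subset\mathfrak g_{A,r}+\mathfrak g_{C,r}.$$
In case (U), check this in $\mathrm{End}(V_K)$ and take skew-adjoint parts.

So any $X\in\mathfrak g_{AC,r}$ is $X_1+X_2$, with $X_1\in\mathfrak g_{A,r}$ and $X_2\in\mathfrak g_{AC,r}\cap\mathfrak g_{C,r}$. For $b\in A$ we have $|\mathbf c(X)-\mathbf c(X_2)|_b\le|X_1|_b<q^{-r}$. Therefore
$$G_{AC,r}=G_{A,r}\,(G_{AC,r}\cap G_{C,r}).$$
The same holds additively for $\mathbb W$. This proves the first assertion.

There are finitely many $H$-orbits of cells. So the second assertion follows if the matrix coefficients of $\mathcal V$ are integrable on $H$. Use the Cartan decomposition of $H$. The double coset of a dominant $y=(y_i)$ has volume $O(\delta_H(y))$, where $\delta_H$ is the modulus character. Since $\delta_G(y)=\delta_H(y)^2$, the coefficients of $\pi$ are $O(\delta_H(y)^{-1})$, up to a polynomial in the $\log|y_i|$. Those of $\bar\omega$ are $O\big(\prod_i\min(|y_i|_E,|y_i|_E^{-1})^{1/2}\big)$, by the mixed Schrödinger model. The resulting series converges. ∎

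### 5.2. The homotopy

A *simplex* will mean a simplex of the barycentric subdivision, that is, a chain $\sigma=(C_0<\dots<C_i)$. Put $e_\sigma=e_{C_i}$ and
$$\mathcal C_i=\bigoplus_{\dim\sigma=i}e_\sigma\mathcal V,\qquad\mathcal C_{-1}=\sum_Ce_C\mathcal V\subset\mathcal V .$$
By Lemma 5.2, $e_{C'}\mathcal V\subset e_C\mathcal V$ when $C\le C'$. So the simplicial boundary $\partial$ makes $\mathcal C_\bullet$ an augmented complex. Its spaces of coinvariants $(\mathcal C_i)_H$ are finite-dimensional.

**Proposition 5.3.** *The augmented complex $(\mathcal C_\bullet)_H$ is exact, and $(\mathcal C_{-1})_H\to\mathcal V_H$ is injective.*

*Proof.* Read a chain with a repeated cell as zero. For $i\ge-1$ define
$$\mathsf h(C_0,\dots,C_i;v)=\sum_A(-1)^{\dim A}\,(A,AC_0,\dots,AC_i;\,e_Av).$$
By Lemma 5.2 each term lies in $\mathcal C_{i+1}$, and the series converges absolutely in $(\mathcal C_{i+1})_H$. It is $H$-invariant, so $\mathsf h$ is defined on coinvariants. The boundary formula for a cone gives
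$$(\partial\mathsf h+\mathsf h\partial)(C_0,\dots,C_i;v)=\sum_A(-1)^{\dim A}(AC_0,\dots,AC_i;\,e_Av).$$

For $i\geq 0$, the chain indexed by $A$ depends only on $AC_0$, because $AC_j=(AC_0)C_j$ and $e_Av=e_{AC_0}v$. By Lemma 5.1 the sum equals $(C_0,\dots,C_i;v)$.

In the same way, $\sum_A(-1)^{\dim A}e_Av=v$ in $(\mathcal C_{-1})_H$ for $v\in e_C\mathcal V$. Thus $\mathsf h$ is a contraction. The last series converges for every $v\in\mathcal V$, and so defines a left inverse $\mathcal V_H\to(\mathcal C_{-1})_H$. ∎

### 5.3. The linear forms $\nu_r$

For a quasi-character $\theta$, let $\theta_{\sigma,r}(\gamma)$ be the average of $\theta$ over $\gamma G_{C_i,r}$. Let $H_\sigma$ and $\tilde H_\sigma$ be the stabilizers of $\sigma$. Define
$$\varphi_r^\theta=\sum_{\sigma\bmod H}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(H_\sigma)}\,1_{\tilde H_\sigma}\,\theta_{\sigma,r}\in C_c^\infty(\tilde H),$$
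$$\nu_r(\theta,\alpha)=\int_{\tilde H}\alpha(P_\gamma)\,\varphi^\theta_r(\gamma)\,w(\gamma)\,d\gamma .$$
In case (U), define $\nu_r^+$ in the same way with $\mu(\det V)^{-1}w$ in place of $w$.

**Corollary 5.4.** *In case (U), for each $V$,*
$$m_V(\pi)=\lim_{r\to\infty}\mu(\det V)^{-1}\int_{U(V)}\varphi_r^{\Theta_\pi}\,w\quad\text{in }\mathbb N\cup\{\infty\}.$$
*In case (T), if $\mathcal V_H$ is finite-dimensional, the trace of $\tilde H$ on it is $\lim_r\nu_r(\Theta_{\tilde\pi},1)$.*

*Proof.* By exactness, the trace of $\tilde H$ on $(\mathcal C_{-1})_H$ is
$$\sum_{\sigma\bmod H}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(H_\sigma)}\int_{\tilde H_\sigma}\mathrm{tr}(\gamma e_\sigma)\,d\gamma .$$
Here $\mathrm{tr}(\gamma e_\sigma)$ is $\theta_{\sigma,r}(\gamma)$, for the character $\theta$ of $\pi$, times the trace of $\bar\omega(\gamma)$ on the $\mathbb W_{C_i,r'}$-fixed vectors.

Let $r'\to\infty$. In case (U), the second factor tends weakly to the character of $\bar\omega$, by admissibility. In case (T), the fixed vectors are the functions on a quotient $\Lambda'/\Lambda$ of two lattices. The trace on them is (4.1) with the integral restricted to $\Lambda'$, and this tends weakly to $w$.

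Finally, Proposition 5.3 shows that the spaces $(\mathcal C_{-1})_H$ increase to $\mathcal V_H$ as $r$ and $r'$ grow. ∎

## 6. Descent to the Lie algebra and strong multiplicity one

Fix $P_0$ as in §2.3 and a quasi-character $\theta$. If $P'$ is separable, then $H_x=T'\times U(V'')$ with $T'$ a torus. In that case let $\theta''_{x'}$ be a quasi-character of $U(V''_K)$ satisfying $\theta''_{x'}(\exp X'')=\theta(x\exp X'')$ near $0$. It is the same for both spaces $V''$, since they become isometric over $L$.

### 6.1. Orbital integrals of $\varphi_r^\theta$

**Proposition 6.1.** *Let $\mathfrak v$ be small and $r$ large. For regular $X\in\mathfrak v$ the following hold.*

*(a) $O_{x\exp X}(\varphi^\theta_r)=\sum_{\mathcal O}c_{\theta,\mathcal O}(x)\Psi_{\mathcal O,r}(X)$, for functions satisfying*
$$\Psi_{\mathcal O,r+2}(z+tX_0)=|t|^{-\dim\mathcal O/2}\,\Psi_{\mathcal O,r}(z+X_0).$$

*(b) If $P'$ is separable, then*
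$$O_{x\exp X}(\varphi_r^\theta)=\mathrm{vol}(T')^{-1}\,O_{\exp X''}(\varphi_r^{\theta''_{x'}}).$$
*The right side is read as zero if $T'$ is not compact.*

*Proof.* Write $\gamma=x\exp X$ and $T=T_\gamma$. The action on $\mathcal B$ is proper and cocompact, so §2.3 has the following consequence.

$(*)$ *Up to the action of $H_x$, the pairs $(X,b)$ with $X\in\mathfrak v$ and $b\in\mathcal B^\gamma$ lie in a fixed compact set.*

This makes the estimates below uniform in $X$ and $b$.

**Step 1: averaging over balls.** Unfolding the definition gives a finite sum
$$O_\gamma(\varphi^\theta_r)=\sum_{\sigma\subset\mathcal B^\gamma\bmod T}(-1)^{\dim\sigma}\,\mathrm{vol}(T_\sigma)^{-1}\theta_{\sigma,r}(\gamma).$$
Let $\mathcal B_R$ be the closed ball of radius $R$ about a point $o$. Put $v_T(R)=\mathrm{vol}\{g\in T:go\in\mathcal B_R\}$. The maximal split subtorus of $T$ acts by translations on an apartment, so $v_T(R+1)/v_T(R)\to1$. Counting the simplices in each $T$-orbit gives, for any $o$,
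$$O_\gamma(\varphi^\theta_r)=\lim_{R\to\infty}v_T(R)^{-1}\sum_{\sigma\subset\mathcal B^\gamma}\chi_c(\sigma\cap\mathcal B_R)\,\theta_{\sigma,r}(\gamma). \tag{6.1}$$

**Step 2: linearization.** Put $j(X)=(1-e^{-\mathrm{ad}X})/\mathrm{ad}X$, acting on $\mathfrak g_x$. Let $\mathrm{pr}:\mathfrak g\to\mathfrak g_x$ be the orthogonal projection. Consider the map
$$(Z_1,Z_2)\mapsto e^{-Z_1}\,x\,e^{X+Z_2}\,e^{Z_1}\qquad(Z_1\in\mathfrak g_x^\perp,\ Z_2\in\mathfrak g_x).$$
After left translation by $\gamma^{-1}$, its differential at $0$ is the isomorphism $(1-\mathrm{Ad}\,\gamma^{-1})\oplus j(X)$.

For large $r$, the $p$-adic inverse function theorem identifies $\gamma G_{C,r}$, with its invariant probability measure, with the preimage of $\mathfrak g_{C,r}$ under this differential. So for $\sigma\subset C$, the number $\theta_{\sigma,r}(\gamma)$ is the average of $\theta(x\exp(\cdot))$ over $X+j(X)^{-1}\mathrm{pr}(\mathfrak g_{C,r})$.

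For $Y\in\mathfrak g_x$ put
$$\Omega_Y=\{b\in\mathcal B:|j(-X)^{-1}Y|_b\le q^r\}.$$
This is a closed convex union of cells. Taking Fourier transforms, we obtain
$$\theta_{\sigma,r}(\gamma)=\sum_{\mathcal O}c_{\theta,\mathcal O}(x)\int_{\{Y\in\mathcal O:\ \sigma\subset\Omega_Y\}}\psi_0(X,Y)\,dY .$$
A nonempty compact convex set has Euler characteristic one. So (6.1) equals $\sum_{\mathcal O}c_{\theta,\mathcal O}(x)\Psi_{\mathcal O,r}(X)$, where
$$\Psi_{\mathcal O,r}(X)=\lim_{R\to\infty}v_T(R)^{-1}\int_{\{Y\in\mathcal O:\ \Omega_Y\cap\mathcal B^\gamma\cap\mathcal B_R\neq\emptyset\}}\psi_0(X,Y)\,dY. \tag{6.2}$$

**Step 3: stationary phase.** Fix an integer $\ell$ so large that $|X|_b\le q^{-\ell}$ forces $\exp X$ to fix $b$ and $j(-X)$ to preserve $|\cdot|_b$. Shrink $\mathfrak v$ so that $\varpi^{-\ell-2}X$ is topologically nilpotent.

Let $\iota$ act by $-1$ on $V'$ and by $1$ on $V''$, and put $y=\mathbf c(\varpi^{-\ell}X)$. By Cayley–Hamilton, $y$ fixes $b$ exactly when $|X|_b\le q^{-\ell}$. The isometries $x,\iota,y$ commute with each other and with $\gamma$, and they generate a bounded group. Their common fixed set
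$$\Sigma=\Sigma_\ell(X)=\{b\in\mathcal B^x\cap\mathcal B^\iota:|X|_b\le q^{-\ell}\}$$
is therefore a nonempty convex subcomplex of $\mathcal B^\gamma$. Take $o\in\Sigma$.

*We claim that the integral in (6.2) does not change when $\mathcal B^\gamma$ is replaced by $\Sigma$.*

For $b\in\mathcal B^\gamma$, let $S_b$ be the set of $Y\in\mathcal O$ for which $b$ is the point of $\Omega_Y\cap\mathcal B^\gamma$ nearest to $o$. Define $S'_b$ in the same way using $\Omega_Y\cap\Sigma$. Such a point $b$ is the nearest point of some closed simplex, so only finitely many occur in $\mathcal B_R$. It suffices to prove that $\psi_0(X,\cdot)$ has the same integral over $S_b$ and over $S_b'$.

By $(*)$, we may assume that $(X,b)$ lies in a fixed compact set. Fix a norm $\|\cdot\|$ on $\mathfrak g_x$. Fix also a compact set $\mathcal K\subset\mathcal B$ which, for all such pairs, contains the unit ball about $b$ and its images under $x^{\pm1},\iota,y^{\pm1}$. There is an $\varepsilon>0$, independent of $r$, with two properties:

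* if $b\in\Omega_Y$, then $\|Y\|\le\varepsilon^{-1}q^r$;
* if $\|Y-Y'\|\le\varepsilon q^r$, then $\Omega_Y\cap\mathcal K=\Omega_{Y'}\cap\mathcal K$.

By convexity, membership in $S_b$ or $S'_b$ depends only on the part of $\Omega_Y$ near $b$. So for large $r$ both sets are stable under conjugation by the compact group $\exp\Lambda$, where $\Lambda=\{Z\in\mathfrak g_x:\|Z\|\le q^{-2r/3}\}$.

For $Z\in\Lambda$ and $Y$ in either set, we have $\|Z\|^2\|Y\|=O(q^{-r/3})$. Hence
$$\psi_0(X,e^{\mathrm{ad}Z}Y)=\psi_0(X,Y)\,\psi_0(Z,[Y,X]).$$
Averaging over $Z$, we may restrict both integrals to those $Y$ for which $[Y,X]$ annihilates $\Lambda$.

For such $Y$ we have $\|[X,Y]\|=O(q^{2r/3})$, and so $\|y^{\pm1}Yy^{\mp1}-Y\|\le\varepsilon q^r$. The elements $x$ and $\iota$ fix $Y$. Consequently $g\Omega_Y$ and $\Omega_Y$ agree on $\mathcal K$ for $g\in\{x^{\pm1},\iota,y^{\pm1}\}$. We now compare the two sets.

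* Let $Y\in S_b$. Then $gb$ lies in $\Omega_Y\cap\mathcal B^\gamma$ and is as close to $o$ as $b$ is. Nearest points are unique, so $gb=b$. Thus $b\in\Sigma$ and $Y\in S'_b$.
* Let $Y\in S_b'$. Each $g$ preserves the intersection of $\Omega_Y\cap\mathcal B^\gamma$ with the unit ball about $b$. The point of this convex set nearest to $o$ therefore lies in $\Sigma$, and so equals $b$. Thus $Y\in S_b$.

This proves the claim. On $\Sigma$ the factor $j(-X)$ can be dropped, so the domain of integration in (6.2) becomes
$$\{Y\in\mathcal O:\ |Y|_b\le q^r\text{ for some }b\in\Sigma_\ell(X)\cap\mathcal B_R\}. \tag{6.3}$$
The same holds with $\ell+2$ in place of $\ell$.

**Step 4: conclusion.** By $(*)$, the group $H_x$ acts cocompactly on $\mathcal B^x$. So a small $z\in\mathfrak z$ satisfies $|z|_b\le q^{-\ell-2}$ on all of $\mathcal B^x$. It follows that $\Sigma_{\ell+2}(z+tX_0)=\Sigma_\ell(z+X_0)$. Also $\psi_0(z,Y)=1$ for nilpotent $Y$. The substitution $Y\mapsto t^{-1}Y$ in (6.3) now gives (a).

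In the situation of (b), the orbits $\mathcal O$ lie in $\mathfrak u(V''_K)$, and
$$\Sigma_\ell(X)=\mathcal B(V')^{x'}\times\Sigma_\ell(X'').$$
In both cases the second factor lies in the building of $U(V'')$. So (6.3) is the same domain as for $U(V'')$. Since $v_T(R)/v_{T''}(R)\to\mathrm{vol}(T')$ for $T=T'\times T''$, we obtain (b). ∎

### 6.2. Consequences for $\nu_r$ and $I$

Apply the Weyl integration formula and Lemma 4.1(a). They show that $cI(\theta,\alpha;s)$ is obtained from $\nu_r(\theta,\alpha|P(1)|_E^s)$ by replacing $O_\gamma(\varphi_r^\theta)$ with $\theta(\gamma)/\mathrm{vol}(T_\gamma)$. By the local expansion of $\theta$, this function also has both properties of Proposition 6.1, with no dependence on $r$.

**Product formulas.** Let $P'$ be separable, let $\alpha=\alpha'(X')\alpha''(X'')$ be supported near $P_0$, and let $r$ be large. Proposition 6.1(b), Lemma 4.1(b) and the density theorem give
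$$\begin{aligned}
\nu_r(\theta,\alpha)&=C\sum_{x'}\nu_r(\theta''_{x'},\alpha''),\\
\nu_r^+(\theta,\alpha)&=C\sum_{x'}\mu(\det V')^{-1}\,\nu^+_r(\theta''_{x'},\alpha''),\\
cI(\theta,\alpha;s)&=C\,|P'(1)|_E^s\sum_{x'}c''I(\theta''_{x'},\alpha'';s).
\end{aligned} \tag{6.4}$$
Here $C$ depends only on $P_0$ and $\alpha'$, and is zero unless $P'$ is elliptic. The middle line concerns case (U) only.

The terms on the right refer to case (U) in rank $k$. The character $\psi$ is rescaled there to absorb the constant $\kappa$ of Lemma 4.1(b), and $c''$ is the corresponding constant of Lemma 4.1(a). For $k=0$ these terms all mean $\theta(x')$.

**Recurrences.** For general $P_0$, put $d_{\mathcal O}=\dim\mathfrak h_0-k-\frac12\dim\mathcal O$. We have $\frac12\dim\mathcal O\le k^2-k+\sum(m_\zeta^2-m_\zeta)$, with equality for regular $\mathcal O$. Therefore
$$d_{\mathcal O}\ge0,\text{ with equality only if $P'$ is separable and $\mathcal O$ is regular.} \tag{6.5}$$

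Let $\mathcal D$ be the set of values $d_{\mathcal O}$ for which $c_{\theta,\mathcal O}(x)\ne0$ at some $x$ over $P_0$. Define $p_i(s)$ by
$$\sum_ip_i(s)\lambda^i=\prod_{d\in\mathcal D}(\lambda-|t|^{d+2ks}).$$
Fix a small compact open set $Z\subset\mathfrak z$, and let $\alpha_j\in C^\infty(\mathcal P)$ be the indicator function of $Z\times U_j$. For large $j$ and $r$,
$$\sum_ip_i(0)\,\nu_{r+2i}(\theta,\alpha_{j+i})=0,\qquad\sum_ip_i(s)\,I(\theta,\alpha_{j+i};s)=0. \tag{6.6}$$

To see this, consider the test function
$$z+X_0\mapsto\sum_ip_i(0)\,|t|^{i(\dim\mathfrak h_0-k)}\,(\alpha_{j+i}\varphi^\theta_{r+2i})_x(z+t^iX_0).$$
Its regular orbital integrals vanish by Proposition 6.1(a). So it is annihilated by $w(x\exp X)$, which is homogeneous of degree $-k$ in $X_0$. This proves the first relation, and also its analogue for $\nu^+$. The same change of variables gives the second.

Call $(\theta,\alpha)$ *good* if $I(\theta,\alpha;s)$ extends meromorphically to $\mathbb C$, is holomorphic at $0$, and $\nu_r(\theta,\alpha)\to cI(\theta,\alpha;0)$.

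**Lemma 6.2.** *Assume $0\notin\mathcal D$. Suppose that $(\theta,\alpha)$ is good for all $\alpha$ supported where $N(P)<N(P_0)$. Then it is good for all $\alpha$ supported near $P_0$. The same holds with "good" replaced by "$\nu_r^+(\theta,\alpha)\to0$".*

*Proof.* Modulo functions covered by the hypothesis, $\alpha$ is a linear combination of functions of the form $\alpha_j$. The differences $\alpha_j-\alpha_{j+i}$ are covered by the hypothesis. By (6.6),
$$\sum_ip_i(0)\,\nu_{r+2i}(\theta,\alpha_j)=\sum_ip_i(0)\,\nu_{r+2i}(\theta,\alpha_j-\alpha_{j+i}).$$
The right side has a limit as $r\to\infty$. The characteristic roots $|t|^d$ of this recurrence lie in $(0,1)$. So $\nu_r(\theta,\alpha_j)$ converges to that limit divided by $\sum p_i(0)\neq0$.

Likewise,
$$\Big(\sum_ip_i(s)\Big)I(\theta,\alpha_j;s)=\sum_ip_i(s)\,I(\theta,\alpha_j-\alpha_{j+i};s).$$
This gives the continuation and the matching value at $s=0$. The argument for $\nu^+$ is the same. ∎

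### 6.3. Proof of Theorem 1.2(i)

Choose $M'$ as in (CG) and put $\theta=\Theta_M-\Theta_{M'}$. We show by induction on $N(P_0)$ that $\nu_r^+(\theta,\alpha)\to0$ for $\alpha$ supported near $P_0$.

If $P'$ is not separable, or if $k=n$, then $0\notin\mathcal D$ by (6.5) and (Gen). Lemma 6.2 then applies.

Otherwise $P'$ is separable and nonconstant, and we use (6.4). By (Stab), $\theta''_{x'}$ does not depend on $x'$. For elliptic $P'$, exactly half of the classes $x'$ belong to each space $V'$. So the signs $\mu(\det V')^{-1}$ cancel.

A partition of unity now gives $\nu_r^+(\theta,1)\to0$. By Corollary 5.4, the parameters $M$ and $M'$ have the same total multiplicity. It equals $1$ by (CG). ∎

Write $(V_0,\chi)$ for the contributing pair. Corollary 5.4 now gives
$$\lim_r\nu_r(\Theta_{M,a},1)=\mu(\det V_0)\,\chi(a)\in\{\pm\mu(e)^n\}. \tag{6.7}$$

## 7. Geometric expansions

### 7.1. Endoscopic transfer of the linear form $I$

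**Lemma 7.1.** *We have $I(\Theta_{M,a};s)=\kappa\,I(\Theta_{N^+};s)\,I(\Theta_{N^-};s)$, with $\kappa$ as in (ET).*

*Proof.* Fix an elliptic $P$ with $P(-1)\neq0$, with data $(F_i,E_i)$, and sum (ET) over all classes $(c_i)$. The data of the corresponding element of $G$ are the field factors of the algebras $F_i\otimes K$. The element $c_iR(\lambda)$ lies in $F_i$. There are two possibilities for each $i$.

* If $F_i\otimes K$ is a field, its sign in $\Delta$ is $\omega_{E_i/F_i}\big((c_iR(\lambda))^2\big)=1$.
* If $F_i\otimes K=F_i\times F_i$, both factors have the sign $\omega_{E_i/F_i}(c_iR(\lambda))$. If they belong to the same $P^\pm$, they contribute $1$. If they are separated, the sum over $c_i$ vanishes.

So only factorizations $P=P^+P^-$ over $E$ survive. For these $\Delta=\kappa$, because $\xi$ is trivial on $E^\times$. The number of classes, the measure $dP$ and the weight $\mu(P(1))^{-1}|P(1)|_E^{s-1/2}$ are all multiplicative in $P$. The integral therefore factors. ∎

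### 7.2. Rank one and principal series

**Lemma 7.2.** *Let $\pi$ run over the unitary principal series of $G$ in case (U). Then $I(\Theta_\pi;s)$ extends holomorphically to $s=0$, and its values there are exactly two opposite nonzero numbers.*

*Proof.* For $n=1$, we are considering twice the integral
$$Z_{E/F}(\eta,s)=\int_{E^1}\eta(h)\,\mu(1-h)^{-1}|1-h|_E^{s-1/2}\,dh,$$
where $\eta$ is a character of $E^1$.

By Lemma 4.1(b), near the identity $\sum_Vw(\exp X)$ is a multiple of $\int_F\omega_{E/F}(y)\psi(yeX)\,dy$. By Tate's functional equation, this is the value at $s=0$ of a multiple of $\omega_{E/F}(eX)|X|_E^{s-1/2}$. Together with Lemma 4.1(a), this gives
$$2c\,Z_{E/F}(\eta,0)=\sum_V\mu(\det V)\,m_V(\eta).$$
The right side is $\pm\mu(e)$, by rank one dichotomy [GGP23, Theorem 3.1]. Both signs occur, since $\sum_Vw$ is not supported at $1$.

In general write $n=2m+m_0$ with $m_0\in\{0,1\}$. The normalized character of $\pi$ is supported on conjugates of the torus $(L^\times)^m\times(L^1)^{m_0}$. There it is the sum of the Weyl conjugates of the inducing character $(\eta_1,\dots,\eta_m,\eta_0)$.

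Let $E'$ be the third quadratic subfield of $L$. An elliptic $P$ meets this torus exactly when it consists of $m_0$ linear factors and $m$ irreducible quadratic factors with roots in $\ker N_{L/E'}$. The weight in (2.1) is Weyl-invariant. Hence
$$I(\Theta_\pi;s)=C\,Z_{E/F}(\eta_0,s)^{m_0}\prod_{i=1}^mZ_{L/E'}(\eta_i,s),$$
with $C\ne0$ independent of $\pi$. Here $Z_{L/E'}$ is formed with $\mu\circ N_{L/E}$, which extends $\omega_{L/E'}$. The rank one case applies to each factor. ∎

### 7.3. End of the proof of Theorem 1.3

By Corollary 5.4 and Theorem 1.2(i), the following result implies Theorem 1.3.

**Theorem 7.3.** *In both cases, and for every $\psi$, all pairs $(\theta,\alpha)$ are good.*

*Proof.* We argue by induction on $n$, treating case (U) before case (T). For fixed $n$ we work near a point $P_0$, by induction on $N(P_0)$.

If $P'$ is not separable, (6.5) and Lemma 6.2 apply. If $P'$ is separable, (6.4) reduces the statement to case (U) in rank $k$. This leaves only case (U) with $P_0=(\lambda-1)^n$.

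In that case we know that $(\theta,\alpha)$ is good if $\alpha(P_0)=0$. By Lemma 6.2, it is also good if the regular coefficients of $\theta$ at $1$ vanish. By (Gen), linear combinations of the $\Theta_{M,a}$ realize all values of those coefficients. So (6.7) shows that $\nu_r(\theta,\alpha)$ converges for every $\theta$ and $\alpha$.

Next suppose that the expansion of $\theta$ at $1$ involves only regular orbits. Then (6.6) reads
$$\nu_{r+2}(\theta,\alpha_{j+1})=\nu_r(\theta,\alpha_j),\qquad(1-|t|^{2ns})\,I(\theta,\alpha_j;s)=I(\theta,\alpha_j-\alpha_{j+1};s).$$
The pair $(\theta,\alpha_j-\alpha_{j+1})$ is good. So the first identity shows that the right side of the second vanishes at $s=0$. Thus $I(\theta,\alpha_j;s)$ is holomorphic at $0$.

It follows that there are constants $b_{\mathcal O}$ such that, for all $\theta$ and $\alpha$,
$$\lim_r\nu_r(\theta,\alpha)=cI(\theta,\alpha;0)+\alpha(P_0)\sum_{\mathcal O\text{ regular}}b_{\mathcal O}\,c_{\theta,\mathcal O}(1).$$

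We use the following remark: if $u\ne0$ and both $b+u$ and $b-u$ lie in $\{\pm\mu(e)^n\}$, then $b=0$. Apply it to principal series, using (6.7), (Gen) and Lemma 7.2. We get $\sum b_{\mathcal O}=0$, which settles odd $n$.

For even $n$, take $\theta=\Theta_{M,a}$ with $n^-=1$. Fix $M^+$ and let $M^-$ vary. By induction and (6.7), $I(\Theta_{N^+};0)\neq0$. By Lemmas 7.1 and 7.2, $I(\theta;0)$ then takes two opposite nonzero values. The remark and (Gen) give $b_{\mathcal O_1}-b_{\mathcal O_2}=0$. Hence both constants vanish. ∎

## 8. Root numbers and the twisted Gan–Gross–Prasad conjecture

### 8.1. The twisted multiplicity

**Lemma 8.1.** *Let $\Pi$ be as in (TET). In case (T), the space $(\Pi\otimes\bar\omega)_H$ is a line. The twisted space $\tilde H$ acts on it by*
$$c(n,\det M)\cdot\epsilon(\tfrac12,\mathrm{As}(M)\otimes\mu^{-1},\psi_E),$$
*where $c(n,\det M)\ne0$ depends only on $n$ and $\det M$.*

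*Proof.* The centre of $H$ acts by a non-unitary character on the quotient of $\Pi\otimes\bar\omega$ given by $\phi\mapsto\phi(0)$. So an invariant form is determined by its restriction to functions vanishing at $0$. By Frobenius reciprocity, this restriction is a form on $\Pi\otimes\mu^{-1}|\det|_E^{-1/2}$ invariant under the mirabolic subgroup of $H$.

Use the Bernstein–Zelevinsky filtration. By [Kab04, Proposition 1], the piece built from the derivative $\Pi^{(i)}$ contributes
$$\mathrm{Hom}_{\mathrm{GL}_{n-i}(E)}\big(\Pi^{(i)}\otimes\mu^{-1}|\det|_E^{1/2},\mathbb C\big).$$
For $i<n$ this vanishes, because derivatives of a tempered representation have nonnegative central exponents. For $i=n$ it is a line. So the space of invariant forms has dimension at most one.

Now consider the Asai zeta integrals
$$Z(s,W,\phi)=\int_{N_n(E)\backslash H}W(g)\,\phi\big((0,\dots,0,1)g\big)\,\mu(\det g)^{-1}|\det g|_E^s\,dg .$$
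Apply [BP21, Theorem 1] to the twist of $\Pi$ by a fixed unitary extension of $\mu^{-1}$ to $L^\times$. It gives two facts.

* The quotient $Z(s,W,\phi)/L(s,\mathrm{As}(M)\otimes\mu^{-1})$ is entire, and is nonzero at $s=\frac12$ for some $W,\phi$.
* The dual integral at $1-s$ equals $Z(s,W,\phi)$ times $\gamma(s,\mathrm{As}(M)\otimes\mu^{-1},\psi_E)$ times a nonzero factor depending only on $s$, $n$ and $\det M$. The dual integral is formed with $\widetilde W(g)=W(w_n{}^{\mathrm t}g^{-1})$, $\hat\phi$ and $\mu$, where $w_n$ is the antidiagonal permutation matrix.

The $L$-factor is finite at $\frac12$, so $Z(\frac12,\cdot,\cdot)$ is a nonzero invariant form. By conjugate self-duality, the $\gamma$-factor and the $\epsilon$-factor agree at $\frac12$.

Finally, in $Z(s,\tilde\Pi(J)W,\bar\omega(J)\phi)$ substitute $g\mapsto Jw_n\,\bar g\,J^{-1}$, noting that $Jw_n$ is a diagonal matrix of signs. This yields the dual integral at $s$, up to a sign depending only on $n$ and $\det M$. Setting $s=\frac12$ proves the lemma. ∎

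### 8.2. Proof of Theorem 1.2(ii)

By Corollary 5.4 and Theorem 7.3, the scalar in Lemma 8.1 equals $cI(\Theta_{\tilde\Pi};0)$. An elliptic polynomial has the same number of classes in cases (U) and (T). So (TET) gives $I(\Theta_{\tilde\Pi};s)=\kappa'I(\Theta_M;s)$. By Theorem 1.3,
$$\mu(\det V_0)=c'(n,\det M)\cdot\epsilon(\tfrac12,\mathrm{As}(M)\otimes\mu^{-1},\psi_E),$$
for a constant depending only on $n$ and $\det M$.

The factor $\det(\mathrm{As}(M))(e)\,\omega_{K/F}(e^2)^{n(n-1)/2}$ in (ii) also depends only on $n$ and $\det M$. So it is enough to verify (ii) for one parameter with the same determinant as $M$.

Choose any $n-1$ conjugate self-dual characters of sign $(-1)^{n-1}$, and choose one more character so that the product of all $n$ is $\det M$. The last character also has sign $(-1)^{n-1}$, because $\det M$ is conjugate-orthogonal. For their sum, (ii) holds by (CG). ∎

### 8.3. Proof of Theorem 1.2(iii)

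For conjugate self-dual $N$, put
$$\epsilon(N)=\epsilon(\tfrac12,\mathrm{As}(N)\otimes\mu^{-1},\psi_{E,e})\in\{\pm1\}.$$
After changing the additive character, (ii) says that $\mu(\det V_0)/\epsilon(M)$ depends only on $n$. Also $\epsilon(N^\pm)=\epsilon(M^\pm)$. For $n^\pm>0$, Theorem 1.3 and Lemma 7.1 therefore give
$$\chi(a)=\kappa(n^+,n^-)\,\epsilon(M)\,\epsilon(M^+)\,\epsilon(M^-), \tag{8.1}$$
with a constant independent of $M^\pm$. It remains to show that this constant is $1$.

Let $\tau$ generate $\mathrm{Gal}(L/E)$. We have
$$\mathrm{As}(N\oplus N')=\mathrm{As}(N)\oplus\mathrm{As}(N')\oplus\mathrm{Ind}_L^E(N\otimes N'^\tau).$$
So $B(N,N')=\epsilon(N\oplus N')\epsilon(N)\epsilon(N')$ is a symmetric sign, multiplicative under direct sums in each variable.

Take $M$ to be a sum of distinct characters $M_i$ as in (CG). Then
$$\chi(a)=\prod_{M_i\subset M^-}B(M_i,M/M_i)=B(M^-,M^+),$$
because each factor $B(M_i,M_j)$ with $M_i,M_j\subset M^-$ occurs twice. Hence $\kappa(n^+,n^-)=1$.

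For general $M$, apply (8.1) with $M^-=M_i$ to obtain (iii). If $M=M_i$, both sides of (iii) equal $1$. ∎
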